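\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\newcommand*{\G}{\mathbb G}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

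\begin{document}
\title[Recognising free orthogonal quantum groups]{Recognising non-Kac
  and braided free orthogonal quantum groups from the sixth or eighth
  moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove analogues of Larsen's eighth moment conjecture for free
  orthogonal quantum groups that are braided or not of Kac type.  If
  the largest modular eigenvalue is a small or a large fraction of the
  quantum dimension, then every proper quantum subgroup has a larger
  eighth moment.  Far from Kac type, the sixth moment suffices, and
  this is optimal.
\end{abstract}

\subjclass[2020]{46L67, 46L37, 81R50}
\keywords{free orthogonal quantum group, braided quantum group, fusion
  rules, Larsen's alternative, supertransitivity}

\maketitle

\section{Introduction}
\label{sec:introduction}

The free orthogonal quantum groups of Van Daele and Wang~\cite{VDW}
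are the universal compact quantum groups with a self-conjugate
irreducible representation.  Let \(F\) be an \(N\times N\)-matrix with
\(F\overline F=\pm1\).  The Hopf \(^*\)-algebra \(\Pol(O_F^+)\) is
generated by the entries of a unitary matrix~\(u\), subject to the
relation \(uF=F\overline u\).  A \emph{quantum subgroup}
\(\G\subseteq O_F^+\) is given by a quotient Hopf \(^*\)-algebra
\(\Pol(\G)\).  Any self-conjugate irreducible representation of any
compact quantum group generates such a subgroup for some~\(F\).  The
\emph{moments} of~\(\G\) are the numbers
\[
  M_{2k}(\G)\defeq h\bigl((u_{11}+\dots+u_{NN})^{2k}\bigr)
  =\dim\End_\G(u^{\otimes k}),
\]
where \(h\) is the Haar state.  Banica~\cite{Banica} showed
that~\(O_F^+\) has the fusion rules of \(\mathrm{SU}(2)\).  Its moments
are the Catalan numbers \(1,2,5,14,\dotsc\), and a quantum subgroup is
equal to~\(O_F^+\) if \emph{all} its moments are Catalan numbers.  Meyer
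and Roy~\cite{MR} defined braided versions of~\(O_F^+\) over the circle
group and found the corresponding fusion rules.  This article asks how
much of the fusion rules is needed to recognise these quantum groups.

For classical groups, very little is needed.  By Larsen's alternative, a
closed subgroup of \(\mathrm O(N)\) with the same fourth moment is
finite or contains \(\mathrm{SO}(N)\) (see~\cite{Katz}).  Larsen
conjectured that the eighth moment excludes the finite subgroups of the
classical groups.  Guralnick and Tiep~\cite{GT} proved this in dimension
at least five, with one exception.

It is not clear that anything similar should hold for~\(O_F^+\).  Its
dual behaves in many ways like a free group, and a free group has many
quotients that agree with it on a large ball.  In the language of planar
algebras, we are asking how supertransitive a proper quantum subgroup
can be.  Jones asked this for subfactor planar algebras in
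\cite[Question~3.2.3]{Jones}; see also \cite[Question~2]{AMP}.  The
classification in~\cite{AMP} answers the question up to index \(21/4\),
whereas the index for \(N\ge3\) is at least~\(9\).  Low moments of
quantum groups between \(S_N\) and~\(S_N^+\) are studied
in~\cite{McCarthy}.  There a large classical subgroup is given, and
moments are computed rather than used to identify the quantum group.

We assume \(N\ge3\) throughout, and we put
\[
  \delta\defeq\Tr(F^*F),\qquad \lambda\defeq\norm{F}^2.
\]
These are the quantum dimension of~\(u\) and the largest eigenvalue of
its modular matrix.  The quantum group~\(O_F^+\) is of Kac type if and
only if \(F\) is unitary.  A \emph{classical point} of~\(\G\) is a
matrix \((\Id\otimes\chi)(u)\) for a \(^*\)-character~\(\chi\) of
\(\Pol(\G)\).

\begin{theorem}
  \label{the:eighth}
  Let \(\G\subseteq O_F^+\) be a quantum subgroup with \(M_8(\G)=14\).
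  Then \(\G=O_F^+\) in each of the following cases:
  \begin{enumerate}
  \item \(\lambda/\delta\le0.001\) and \(F\) is not unitary;
  \item \(\lambda/\delta\le0.001\) and \(\G\) has infinitely many
    classical points;
  \item \(\lambda/\delta\ge0.995\).
  \end{enumerate}
\end{theorem}

The bound in the first two cases has the same form as the condition
\(\lambda/\delta\le1/\sqrt5\) in the factoriality theorem of Vaes and
Vergnioux~\cite{VV}.  Since \(\delta\ge N\), it holds whenever
\(N\ge1000\norm{F}^2\).  Thus a representation as in case~(1) that
satisfies no unexpected relation of degree eight satisfies no unexpected
relation at all.  For instance, a family of quantum subgroups generates
such an~\(O_F^+\) topologically in the sense of~\cite{BCV} once the
common self-intertwiners of~\(u^{\otimes4}\) form a space of
dimension~\(14\).

If one modular eigenvalue is very large, then we get the best possible
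result:

\begin{theorem}
  \label{the:sixth}
  Assume \(\delta-\lambda\le\delta^{1/3}/10\).  Any quantum subgroup
  \(\G\subseteq O_F^+\) with \(M_6(\G)=5\) is equal to~\(O_F^+\).
\end{theorem}

The assumption holds on a non-empty open set of matrices~\(F\) for
each~\(N\).  Both theorems fail for the fourth moment (see
Example~\ref{exa:fourth}).

The braided free orthogonal quantum group \(A_o(V,\pi,\omega)\)
of~\cite{MR} depends on a twisting parameter \(\zeta\in\T\), a unitary
representation~\(\pi\) of~\(\T\) on a finite-dimensional Hilbert
space~\(V\), and a vector \(\omega\in V\otimes V\) of some degree~\(d\).
The matrix~\(\Omega\) of~\(\omega\) must satisfy
\(\overline\Omega\Omega=c\,\pi_{\zeta^d}\) with \(c\in\C^\times\).  We
scale~\(\omega\) so that \(\abs c=1\).

\begin{theorem}
  \label{the:braided}
  Let \(\dim V\ge3\), and assume that \(\pi\) does not act by scalars.
  Put \(\delta\defeq\Tr(\Omega^*\Omega)\) and
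  \(\lambda\defeq\norm\Omega^2\).  Let \(B\) be a braided compact
  quantum group over~\(\T\) with a surjective, \(\T\)-equivariant Hopf
  \(^*\)-homomorphism \(A_o(V,\pi,\omega)\to B\).  Let \(M_{2k}\) be the
  dimension of the space of self-intertwiners of the \(k\)th tensor
  power of the fundamental representation of~\(B\).  Assume one of the
  following:
  \begin{enumerate}
  \item \(M_8=14\) and \(\lambda/\delta\notin(0.001,0.995)\);
  \item \(M_6=5\) and \(\delta-\lambda\le\delta^{1/3}/10\).
  \end{enumerate}
  Then the homomorphism is injective on the dense \(^*\)-subalgebra
  generated by the coefficients of the fundamental representation.
\end{theorem}

These results do not settle the problem for all~\(F\).  They say nothing
if \(0.001<\lambda/\delta<0.995\), nor about subgroups of a Kac
type~\(O_F^+\) with finitely many classical points.  The numerical
constants are not optimised.

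The proofs compare two estimates for the distance of an intertwiner from
the intertwiners that act trivially on the first tensor factor.  Suppose
that \(\G\neq O_F^+\).  The first new intertwiner may occur in an
arbitrarily high degree, and it may live on a tiny fraction of the
tensor power.  In Section~\ref{sec:quadratic}, we join two copies of it
along two strings.  The assumption on~\(M_8\) lets us bound four moments
of the result, uniformly in the degree.  This produces a contraction
that is far from acting trivially on the first factor.  In
Section~\ref{sec:first_leg}, we show that there is no such contraction.
If \(\lambda/\delta\) is small, the reason is that a one-parameter group
of classical points yields an operator that commutes with all
intertwiners and is almost supported on the first factor.  This replaces
the Lie algebra in the proof of Larsen's alternative.
Section~\ref{sec:braided} treats the braided case.

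\section{The first new intertwiner}
\label{sec:first}

We use standard facts on the representation categories of compact
quantum groups, and of~\(O_F^+\) in particular; see
\cite[Chapters 1 and~2]{NT}.  Fix \(\G\subseteq O_F^+\).
Representations, intertwiners, \(\End\) and \(\Hom\) refer to~\(\G\),
and \(\Bound(W)\) denotes the algebra of all linear operators on~\(W\).

Let \(H=\C^N\) be the space of~\(u\), with standard basis~\((b_i)\).
The vector \(R\defeq\sum_i b_i\otimes Fb_i\) is invariant, and
\[
  R^*R=\delta,\qquad
  (R^*\otimes1)(1\otimes R)=(1\otimes R^*)(R\otimes1)=\pm1.
\]
Let \(Q\defeq F^\top\overline F\).  Then \(Q^{-1}=FF^*\).  So both \(Q\)
and~\(Q^{-1}\) have the same eigenvalues as~\(F^*F\).  If we remove
\(\lambda\) and~\(\lambda^{-1}\) from this list, then the remaining
\(N-2\ge1\) eigenvalues are still symmetric under inversion.  Hence
\begin{equation}
  \label{eq:nu}
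  \lambda\ge1,\qquad \nu\defeq\delta-\lambda\ge1.
\end{equation}
It follows that all hypotheses in Theorems \ref{the:eighth}
and~\ref{the:sixth} force \(\delta\ge200\).  \emph{We assume
  \(\delta\ge200\) from now on.}

Let \(e_i\) be the projection \(\delta^{-1}RR^*\) acting on the factors
\(i\) and \(i+1\) of a tensor power of~\(H\).  Let
\(H_k\subseteq H^{\otimes k}\) be the common kernel of
\(e_1,\dots,e_{k-1}\), and let \(f_k\) be the projection onto it.  The
spaces~\(H_k\) are the irreducible representations of~\(O_F^+\).  Their
dimensions increase strictly, and
\(H_k\otimes H\cong H\otimes H_k\cong H_{k+1}\oplus H_{k-1}\) for
\(k\ge1\).  The quantum dimension of~\(H_k\) is \([k+1]\), where
\([0]=0\), \([1]=1\) and \([k+1]=\delta[k]-[k-1]\).  By induction,
\([k-1]/[k]\le2/\delta\), and so
\begin{equation}
  \label{eq:rho}
  1-\frac2{\delta^2}\le\rho_k\defeq\frac{[k+1]}{\delta[k]}\le1
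  \qquad\text{for }k\ge1.
\end{equation}
The intertwiners of~\(O_F^+\) between tensor powers of~\(H\) are spanned
by the \emph{Temperley--Lieb diagrams}, that is, by the maps built from
\(R\) and~\(R^*\) according to non-crossing pairings.

\begin{lemma}
  \label{lem:n}
  Let \(\G\neq O_F^+\).  There is a least~\(n\) such that \(H_n\) is
  reducible.  If \(a+b\) is even and at most \(2n-2\), then
  \(\Hom(H^{\otimes a},H^{\otimes b})\) is spanned by Temperley--Lieb
  diagrams.  If \(M_6(\G)=5\), then \(n\ge4\); if \(M_8(\G)=14\), then
  \(n\ge5\).
\end{lemma}

\begin{proof}
  The representations~\(H_k\) are pairwise inequivalent because of their
  dimensions.  If they were all irreducible, their matrix coefficients
  would be linearly independent in \(\Pol(\G)\), and
  \(\Pol(O_F^+)\to\Pol(\G)\) would be injective.  So \(n\) exists.  For
  \(j<n\), the decomposition of~\(H^{\otimes j}\) into irreducibles is
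  the same for \(\G\) and~\(O_F^+\).  Frobenius reciprocity now gives
  the second claim.  If \(M_{2k}(\G)\) is the Catalan number, then
  \(\End(H^{\otimes k})\) is spanned by diagrams.  Taking partial traces
  gives the same for \(\End(H^{\otimes j})\) with \(j\le k\).  Thus
  \(n>k\).
\end{proof}

Until the proofs of Theorems \ref{the:eighth} and~\ref{the:sixth} are
complete, we assume \(\G\neq O_F^+\) and \(n\ge4\).  In particular,
\(H\) is irreducible.  The Woronowicz characters of~\(\G\) then provide
the classical points~\(Q^{\mathrm ir}\) for \(r\in\mathbb R\).  If \(g\)
is any classical point, then \(g^{\otimes m}\) commutes with
\(\End(H^{\otimes m})\).  Hence so does~\(Q^{\otimes m}\).

Define two states on \(\Bound(H)\) by
\[
  \varphi(a)\defeq\frac{R^*(a\otimes1)R}\delta=\frac{\Tr(Qa)}\delta,
  \qquad
  \psi(a)\defeq\frac{R^*(1\otimes a)R}\delta=\frac{\Tr(Q^{-1}a)}\delta,
\]
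and let \(\varphi_m\) and~\(\psi_m\) be their tensor powers.  We write
\(\tr\) for the normalised categorical trace on \(\End(W)\) for any
representation~\(W\), and \(\norm x_r\defeq\tr(\abs x^r)^{1/r}\).  Both
\(\varphi_m\) and~\(\psi_m\) restrict to~\(\tr\) on
\(\End(H^{\otimes m})\).  The right partial trace \(\Id\otimes\varphi\)
and the left partial trace \(E\defeq\psi\otimes\Id\) map intertwiners to
intertwiners.  The quantity that we shall estimate is
\begin{equation}
  \label{eq:D}
  D(T)\defeq\norm{T-1\otimes E(T)}_2
  \qquad\text{for }T\in\End(H^{\otimes m}).
\end{equation}

We extend operators on~\(H_n\) by zero to~\(H^{\otimes n}\).  Since
\(H_{n-1}\) is irreducible,
\begin{equation}
  \label{eq:tau}
  (\Id\otimes\varphi)(x)=E(x)=\tau(x)f_{n-1}
  \quad\text{with}\quad\tau(x)\defeq\rho_n\tr(x)
\end{equation}
for all \(x\in\End(H_n)\); here \(\tr\) is normalised on~\(H_n\).  The
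next lemma is an uncertainty principle.  Its proof follows the pattern
of the Donoho--Stark inequality for planar algebras in~\cite{JLW}.

\begin{lemma}
  \label{lem:projection}
  There is a projection \(p\in\End(H_n)\) with
  \(1/(4\delta)\le\tr(p)\le1/2\).
\end{lemma}

\begin{proof}
  Choose a projection~\(p\) whose trace~\(s\) is maximal subject to
  \(s\le1/2\).  Then \(s>0\).  Let \(y\in\End(H_n)\) be self-adjoint
  with \(\tr(y)=0\).  Its positive and negative parts have the same
  trace.  One of them has a support projection of trace at most \(1/2\),
  hence at most~\(s\).  So \(\norm y_1\le2s\norm y\) and
  \(\norm y_2^2\le2s\norm y^2\).  Taking real and imaginary parts gives
  \begin{equation}
    \label{eq:traceless}
    \norm y_2^2\le4s\norm y^2
    \qquad\text{for all }y\in\End(H_n)\text{ with }\tr(y)=0.
  \end{equation}

  Let \(x\defeq p-sf_n\), and rotate it by one string:
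  \[
    y\defeq(1^{\otimes n}\otimes R^*)(1\otimes x\otimes1)
    (R\otimes1^{\otimes n}).
  \]
  We have \(e_ix=xe_i=0\) for all~\(i\), and both partial traces
  of~\(x\) vanish.  The rotation permutes these \(2n\) conditions
  cyclically.  Therefore, \(y\in\End(H_n)\) and \(\tr(y)=0\).
  Sphericality of the trace gives
  \(\norm y_2^2=\norm x_2^2=s(1-s)\).  Insert
  \(x=\abs x^{1/2}\operatorname{sgn}(x)\abs x^{1/2}\) into the
  definition of~\(y\).  By~\eqref{eq:tau}, both
  \((1\otimes\abs x^{1/2}\otimes1)(R\otimes1^{\otimes n})\) and
  \((1^{\otimes n}\otimes R^*)(1\otimes\abs x^{1/2}\otimes1)\) have
  squared norm \(\delta\tau(\abs x)\).  Hence
  \(\norm y\le\delta\norm x_1=2\delta s(1-s)\).
  Now~\eqref{eq:traceless} gives \(1\le16\delta^2s^2\).
\end{proof}

Fix such a projection~\(p\), and let \(s\defeq\tr(p)\).  Define
\[
  S\defeq\kappa\,(p-sf_n),\qquad
  \kappa\defeq\bigl(\rho_ns(1-s)\bigr)^{-1/2}.
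\]
Then \(\norm S^2=(1-s)/(\rho_ns)\le(4\delta-1)/\rho_n\).
Using~\eqref{eq:rho}, we get
\begin{equation}
  \label{eq:S}
  S=S^*,\qquad\tau(S)=0,\qquad\tau(S^2)=1,\qquad\norm S^2\le4\delta.
\end{equation}

\section{The quadratic intertwiner}
\label{sec:quadratic}

We want a contraction~\(T\) for which \(D(T)\) is bounded below
independently of \(\delta\) and~\(n\).  We cannot use a multiple
of~\(S\) because \(\norm S\) may be as large as~\(\sqrt\delta\).  We use
one of the quadratic tangles of Jones~\cite{Jones} instead.  Let
\(Y\defeq H_{n-1}\).  Then \(H_n\) is contained in both \(Y\otimes H\)
and \(H\otimes Y\).  So we may define
\begin{equation}
  \label{eq:t}
  t\defeq(1_Y\otimes R^*\otimes1_Y)(S\otimes S)(1_Y\otimes R\otimes1_Y)
  \in\End(Y\otimes Y).
\end{equation}
This operator is self-adjoint.  And \(E(t)=0\) because \(E(S)=0\).  The
trace in the next two lemmas is normalised on \(Y\otimes Y\).

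\begin{lemma}
  \label{lem:moments}
  We have \(\tr(t^2)\ge1\) and \(\abs{\tr(t^3)}\le5\).  If \(n\ge5\),
  then also \(\tr(t^4)\le20\).
\end{lemma}

\begin{proof}
  The diagram for \(\tr(t^r)\) consists of two rings of \(r\) copies
  of~\(S\), which are joined by only \(2r\) strings.  We are going to
  cut these strings.  For \(x\in\End(H_n)\), let
  \begin{align*}
    A(x)&\defeq(x\otimes1)(1_Y\otimes R)\colon Y\to Y\otimes H^{\otimes2},\\
    B(x)&\defeq(R^*\otimes1_Y)(1\otimes x)\colon H^{\otimes2}\otimes Y\to Y.
  \end{align*}
  Then \(t=(1_Y\otimes B(S))(A(S)\otimes1_Y)\).  Put \(A_0=B_0=1_Y\) and
  \[
    A_r\defeq(A(S)\otimes1^{\otimes(2r-2)})A_{r-1},\qquad
    B_r\defeq B(S)(1^{\otimes2}\otimes B_{r-1}).
  \]
  Then \(t^r=(1_Y\otimes B_r)(A_r\otimes1_Y)\).  Let
  \(\xi_r\in H^{\otimes2r}\) be the normalised left partial trace
  of~\(A_r\) over~\(Y\), and let \(\xi_r'\in H^{\otimes2r}\) be the
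  normalised right partial trace of~\(B_r^*\) over~\(Y\).  These vectors
  are invariant, and
  \begin{equation}
    \label{eq:rings}
    \tr(t^r)=\langle\xi_r',\xi_r\rangle.
  \end{equation}

  Let \(R_\sigma\in H^{\otimes2r}\) be the vector of a non-crossing
  pairing~\(\sigma\).  We compute \(\langle R_\sigma,\xi_r\rangle\) by
  contracting one pair of adjacent factors at a time, using
  \begin{align*}
    (1_Y\otimes R^*)A(x)&=\delta\tau(x)\,1_Y,\\
    (1_Y\otimes1\otimes R^*\otimes1)(A(x)\otimes1^{\otimes2})A(y)
    &=\pm A(xy).
  \end{align*}
  Identifying the points \(2i-1\) and~\(2i\) for all~\(i\) gives the
  usual bijection from non-crossing pairings~\(\sigma\) of \(2r\) points
  to non-crossing partitions~\(\hat\sigma\) of \(r\) points.  The two
  rules show that
  \begin{equation}
    \label{eq:pairing}
    \langle R_\sigma,\xi_r\rangle
    =\pm\prod_{I\in\hat\sigma}\delta\,\tau(S^{\abs I}).
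  \end{equation}
  The mirror images of the rules give the same formula for~\(\xi_r'\).
  The product vanishes if \(\hat\sigma\) has a block with one element.

  Let \(r\le\min\{4,n-1\}\).  Then \(\xi_r\) and~\(\xi_r'\) lie in the
  span of the vectors~\(R_\sigma\) by Lemma~\ref{lem:n}.  There are at
  most~\(14\) of these.  They satisfy \(\norm{R_\sigma}^2=\delta^r\) and
  \(\abs{\langle R_\sigma,R_{\sigma'}\rangle}\le\delta^{r-1}\) for
  \(\sigma\neq\sigma'\).  So their Gram matrix is at least
  \((1-13/\delta)\delta^r\ge0.9\,\delta^r\).  Therefore,
  \[
    0.9\,\norm{\xi_r}^2\le
    \delta^{-r}\sum_\sigma\abs{\langle R_\sigma,\xi_r\rangle}^2,
  \]
  and similarly for~\(\xi_r'\).  By \eqref{eq:pairing} and~\eqref{eq:S},
  the right hand side is \(\tau(S^3)^2/\delta\le4\) for \(r=3\) and
  \(2+\tau(S^4)^2/\delta^2\le18\) for \(r=4\).  This
  and~\eqref{eq:rings} give the two upper bounds.

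  For \(r=2\), the invariant vectors form a plane, and both \(\xi_2\)
  and~\(\xi_2'\) are orthogonal to \(R\otimes R\).  So they are
  proportional.  Their inner products with the vector of the other
  pairing have modulus~\(\delta\), and that vector has norm~\(\delta\).
  Thus \(\tr(t^2)=\norm{\xi_2}\norm{\xi_2'}\ge1\).
\end{proof}

If \(n=4\), then we have no control over the fourth moment.  We make up
for this by a one-sided bound, which holds if one eigenvalue of~\(Q\)
dominates.

\begin{lemma}
  \label{lem:L1}
  If \(n\ge5\), then \(\norm t_1^2\ge\norm t_2^2/20\).  If \(n\ge4\) and
  \(\nu/\delta\le0.005\), then
  \(\norm t_1^2\ge\norm t_2^2/(121\nu^2)\).
\end{lemma}

\begin{proof}
  H\"older's inequality gives \(\norm t_2^6\le\norm t_1^2\norm t_4^4\).
  So the first claim follows from Lemma~\ref{lem:moments}.

  Now let \(\nu/\delta\le0.005\).  Then \(\lambda>1\) is a simple
  eigenvalue of~\(Q\).  Let \(v\) be a unit eigenvector for it.  The
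  vector \(v\otimes v\) is orthogonal to~\(R\) because \(Q\otimes Q\)
  fixes~\(R\).  Hence \(v^{\otimes k}\in H_k\) for all~\(k\).  Since
  \(v^{\otimes n}\) spans an eigenspace of~\(Q^{\otimes n}\), it is an
  eigenvector of~\(p\).  So one of the projections \(p\) and \(f_n-p\)
  annihilates it; call this one~\(p'\).  Then
  \[
    \rho_ns=\tau(p)\le\tau(p')
    =\langle v^{\otimes(n-1)},(\Id\otimes\varphi)(p')v^{\otimes(n-1)}\rangle
    \le1-\frac\lambda\delta=\frac\nu\delta.
  \]
  We have \(S\otimes S\ge-\kappa^2s\,(p\otimes1+1\otimes p)\) on
  \((Y\otimes H)\otimes(H\otimes Y)\).  Inserting this into~\eqref{eq:t}
  and using~\eqref{eq:tau} gives
  \[
    t\ge-2\kappa^2s\,\delta\tau(p)=-\frac{2\delta s}{1-s}\ge-3\nu.
  \]
  Let \(t_-\) be the negative part of~\(t\).  Lemma~\ref{lem:moments}
  and~\eqref{eq:nu} imply
  \[
    \tr(\abs t^3)=\tr(t^3)+2\tr(t_-^3)\le5+6\nu\tr(t^2)
    \le11\nu\tr(t^2).
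  \]
  The Cauchy--Schwarz inequality gives
  \(\tr(t^2)^2\le\norm t_1\tr(\abs t^3)\).  Thus
  \(11\nu\norm t_1\ge\norm t_2^2\ge\norm t_2\).
\end{proof}

If \(n\) is much larger than~\(\delta^2\), then \(Y\otimes Y\) is a tiny
part of \(H^{\otimes(2n-2)}\).  We therefore spread copies of~\(t\) over
a longer tensor power.

\begin{proposition}
  \label{pro:lower}
  Let \(m\defeq4n-5\).  There is \(T\in\End(H^{\otimes m})\) with
  \(\norm T\le1\) and the following properties:
  \begin{enumerate}
  \item if \(n\ge5\), then \(D(T)^2\ge1/21\);
  \item if \(\nu/\delta\le0.005\), then \(D(T)^2\ge1/(125\nu^2)\).
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let \(k\ge1\).  Decompose \(H^{\otimes2k}\) from the left by the rule
  \(H_j\otimes H\cong H_{j+1}\oplus H_{j-1}\), and stop decomposing a
  summand when its first factor becomes~\(H_k\).  The relative quantum
  dimensions of the summands are the probabilities of the paths of a
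  stopped random walk that starts at~\(0\).  By~\eqref{eq:rho}, each
  step goes down with probability at most \(2/\delta^2\).  A path that
  does not reach~\(k\) within \(2k\) steps goes down more than \(k/2\)
  times.  This has probability at most \(8/\delta^2\) by Markov's
  inequality.  So \(H^{\otimes2k}\) contains a subrepresentation
  \(H_k\otimes W_k\) of relative quantum dimension at least
  \(1-8/\delta^2\), where \(W_k\) is a direct sum of tensor powers
  of~\(H\).

  Apply this for \(k=n-2\) and \(k=n-1\), and note that
  \(W_k\otimes H^{\otimes l}\cong H^{\otimes l}\otimes W_k\).  We get a
  representation~\(W\) and an isometric intertwiner
  \[
    w\colon H_{n-2}\otimes Y\otimes W\to H^{\otimes(m-1)}
    \qquad\text{with}\quad\tr(ww^*)\ge(1-8/\delta^2)^2.
  \]
  Since \(Y\subseteq H\otimes H_{n-2}\), we may define
  \(\tilde t\defeq(1\otimes w)(t\otimes1_W)(1\otimes w^*)\) in
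  \(\End(H^{\otimes m})\).  Then \(E(\tilde t)=0\) and
  \(\norm{\tilde t}_r^r=\gamma\norm t_r^r\) with
  \(\gamma\defeq\rho_{n-1}\tr(ww^*)\ge0.99\).  Let
  \(T\defeq\operatorname{sgn}(\tilde t)\).  Then
  \[
    \norm{\tilde t}_1=\tr(\tilde tT)
    =\tr\bigl(\tilde t\,(T-1\otimes E(T))\bigr)\le\norm{\tilde t}_2D(T).
  \]
  So \(D(T)^2\ge0.99\,\norm t_1^2/\norm t_2^2\).  Now use
  Lemma~\ref{lem:L1}.
\end{proof}

\section{The first tensor factor}
\label{sec:first_leg}

We are going to bound \(D(T)\) from above.  This is easy if the
state~\(\psi\) is almost pure:

\begin{proposition}
  \label{pro:upper_large}
  Any \(T\in\End(H^{\otimes m})\) with \(\norm T\le1\) satisfies
  \(D(T)^2\le5\nu/\delta\).
\end{proposition}

\begin{proof}
  Let \(v\) be a unit eigenvector of~\(Q^{-1}\) for the
  eigenvalue~\(\lambda\).  Let \(P\) be the projection onto
  \(v\otimes H^{\otimes(m-1)}\), and let
  \(T_0\in\Bound(H^{\otimes(m-1)})\) be the compression of~\(T\) to this
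  subspace.  Then \(\psi_m(1-P)=\nu/\delta\).  The operators \(P\),
  \(T\) and \(x\defeq T-1\otimes T_0\) commute with~\(Q^{\otimes m}\),
  and \(\psi_m\) is a trace on the commutant of~\(Q^{\otimes m}\).  We
  have \(xP=(1-P)TP\) and \(\norm x\le2\).  Hence
  \[
    \psi_m(x^*x)=\psi_m\bigl(PT^*(1-P)TP\bigr)
    +\psi_m\bigl((1-P)x^*x(1-P)\bigr)\le\frac\nu\delta+\frac{4\nu}\delta.
  \]
  Finally, \(1\otimes E(T)\) is the orthogonal projection of~\(T\) onto
  \(1\otimes\Bound(H^{\otimes(m-1)})\) for the inner product defined
  by~\(\psi_m\).  So \(D(T)^2\le\psi_m(x^*x)\).
\end{proof}

The case where \(\varepsilon\defeq\lambda/\delta\) is small needs some
preparation.  Let \(\mathcal B_m\) be \(\Bound(H^{\otimes m})\) with the
Hilbert space norm \(\norm a_\varphi\defeq\varphi_m(a^*a)^{1/2}\).  Let
\(R_m\in H^{\otimes2m}\) be the vector that consists of \(m\) nested
copies of~\(R\).  The map
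\begin{equation}
  \label{eq:bend}
  \mathcal B_m\to H^{\otimes2m},\qquad
  a\mapsto\delta^{-m/2}(a\otimes1)R_m,
\end{equation}
is unitary.  It identifies the representation on~\(H^{\otimes2m}\) with
the action on~\(\mathcal B_m\) by conjugation with~\(u^{\otimes m}\).
The following maps are equivariant for these actions: left and right
multiplication by intertwiners, the inclusion \(a\mapsto a\otimes1\),
and its adjoint \(\Id\otimes\varphi\).  In particular,
\(\mathcal B_1=\C1\oplus\ker\varphi\) with \(\ker\varphi\cong H_2\).

\begin{lemma}
  \label{lem:commutator}
  Let \(X\in\Bound(H)\) be self-adjoint with \(\varphi(X)=0\) and
  \(\varphi(X^2)=1\).  Then
  \[
    \norm{[X\otimes1,T]}_\varphi^2=\frac{2\delta^2}{\delta^2-1}D(T)^2
    \qquad\text{for all }T\in\End(H^{\otimes m}).
  \]
\end{lemma}

\begin{proof}
  The map \(\Psi(a)\defeq(\Id\otimes\varphi_{m-1})(T^*(a\otimes1)T)\)
  on~\(\mathcal B_1\) is equivariant.  Since \(H_2\) is irreducible,
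  there is a scalar~\(\theta\) with
  \(\Psi(a)=\theta a+(\norm T_2^2-\theta)\varphi(a)1\).  We compute
  \(R^*(\Id\otimes\Psi)(RR^*)R\) from the definition of~\(\Psi\) and
  from this formula, using \((\Id\otimes\varphi)(RR^*)=\delta^{-1}\).
  The result is
  \[
    \delta^2\norm{E(T)}_2^2=\theta\delta^2+\norm T_2^2-\theta.
  \]
  Since \(D(T)^2=\norm T_2^2-\norm{E(T)}_2^2\), this means that
  \(\norm T_2^2-\theta=\delta^2D(T)^2/(\delta^2-1)\).  And
  \begin{align*}
    \norm{[X\otimes1,T]}_\varphi^2
    &=\varphi(\Psi(X^2))+\varphi(X\Psi(1)X)
      -2\operatorname{Re}\varphi(\Psi(X)X)\\
    &=2(\norm T_2^2-\theta).\qedhere
  \end{align*}
\end{proof}

The other inclusion \(a\mapsto1\otimes a\) is not equivariant.
Under~\eqref{eq:bend}, it becomes a special case of the isometry
\[
  \iota\colon W\to H\otimes W\otimes H,\qquad
  \iota(\eta)\defeq\delta^{-1/2}\sum_ib_i\otimes\eta\otimes Fb_i,
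\]
which is defined for any representation~\(W\) and is natural in~\(W\).
It maps invariant vectors to invariant vectors.  For a classical
group, \(\iota\)~would be an intertwiner.  The next lemma says that it
is very far from being one for~\(O_F^+\).  Estimates of this kind are
used in~\cite{VV}.

\begin{lemma}
  \label{lem:raise}
  If \(r\ge1\) and \(\eta\in H_r\), then
  \(\norm{(1-f_{r+2})\iota(\eta)}\le3\varepsilon\norm\eta\).
\end{lemma}

\begin{proof}
  For \(b\in H\) and \(\eta'\in H^{\otimes(r-1)}\), we compute
  \begin{align*}
    (R^*\otimes1)\iota(b\otimes\eta')&=\delta^{-1/2}\eta'\otimes Q^{-1}b,\\
    (1\otimes R^*)\iota(\eta'\otimes b)&=\delta^{-1/2}Qb\otimes\eta'.
  \end{align*}
  Let \(\norm\eta=1\) and \(\xi\defeq\iota(\eta)\).  It follows that
  \(\norm{e_1\xi}\le\varepsilon\) and
  \(\norm{e_{r+1}\xi}\le\varepsilon\).  Wenzl's recursion~\cite{Wenzl}
  reads
  \[
    f_k\otimes1-f_{k+1}=\rho_k^{-1}(f_k\otimes1)e_k(f_k\otimes1),
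  \]
  and \(\rho_k^{-1/2}\le1.1\).  Let
  \(\xi'\defeq(f_{r+1}\otimes1)\xi\).  The mirror image of the recursion
  gives \(\norm{\xi-\xi'}\le1.1\norm{e_1\xi}\le1.1\varepsilon\).  So
  \(\norm{e_{r+1}\xi'}\le2.1\varepsilon\).  The recursion itself now
  gives \(\norm{\xi'-f_{r+2}\xi'}\le2.31\varepsilon\).  These two
  differences are orthogonal, and their sum is \((1-f_{r+2})\xi\).
\end{proof}

Now let \(n\ge5\) and \(K\defeq\lfloor(n-3)/2\rfloor\ge1\).  The
representations~\(H_{2r}\) with \(r\le K+1\) are irreducible.  For
such~\(r\), let \(\Pi_r\) denote the projection onto the
\(H_{2r}\)-isotypic component in any representation.

\begin{lemma}
  \label{lem:decay}
  Let \(\varepsilon\le1/3\) and \(1\le k\le K\).  Any vector~\(\eta\) in
  any representation satisfies
  \(\norm{\Pi_1\iota^k(\eta)}\le(27\varepsilon)^{\lceil k/2\rceil}\norm\eta\).
\end{lemma}

\begin{proof}
  Let \(1\le j\le K\).  We claim that
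  \begin{equation}
    \label{eq:step}
    \Pi_j\iota=\sum_{r\ge1,\ \abs{r-j}\le1}\Pi_j\iota\Pi_r,
    \qquad
    \norm{\Pi_j\iota\Pi_r}\le3\varepsilon\quad\text{for }r\in\{j,j+1\}.
  \end{equation}
  By naturality, it suffices to check this on an irreducible
  representation~\(Z\).  If \(H\otimes Z\otimes H\) contains~\(H_{2j}\),
  then \(Z\) is contained in \(H\otimes H_{2j}\otimes H\) by Frobenius
  reciprocity.  So \(Z\cong H_{2r}\) with \(\abs{r-j}\le1\).  The case
  \(r=0\) does not contribute because \(\iota\) preserves invariant
  vectors.  Let \(r\in\{j,j+1\}\).  Then
  \(2j+(2r+2)\le4K+4\le2n-2\).  So \(\Hom(H_{2j},H_{2r+2})=0\) by
  Lemma~\ref{lem:n}, that is, \(\Pi_jf_{2r+2}=0\).  Thus
  Lemma~\ref{lem:raise} gives the norm estimate in~\eqref{eq:step}.

  Applying~\eqref{eq:step} \(k\) times, we write \(\Pi_1\iota^k\) as a
  sum of at most \(3^k\) products
  \(\Pi_{r_k}\iota\Pi_{r_{k-1}}\dotsm\Pi_{r_1}\iota\Pi_{r_0}\) with
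  \(r_k=1\), \(r_i\ge1\) and \(\abs{r_i-r_{i-1}}\le1\).  This is allowed
  because \(r_i\le k\le K\) for \(i\ge1\).  Since \(r_k\le r_0\), there
  are at most \(k/2\) indices with \(r_i>r_{i-1}\).  Each of the other
  indices contributes a factor of norm at most~\(3\varepsilon\).  So
  \(\norm{\Pi_1\iota^k}\le3^k(3\varepsilon)^{\lceil k/2\rceil}
  \le(27\varepsilon)^{\lceil k/2\rceil}\).
\end{proof}

The lemma allows arbitrary representations.  This is crucial because we
are going to use it in tensor powers whose decomposition is unknown.

\begin{proposition}
  \label{pro:upper_small}
  Assume that \(n\ge5\), that \(\varepsilon\le0.001\), and that \(\G\)
  has infinitely many classical points.  Let \(m=4n-5\).  Any
  \(T\in\End(H^{\otimes m})\) with \(\norm T\le1\) satisfies
  \(D(T)^2\le60\,(27\varepsilon)^2\).
\end{proposition}

\begin{proof}
  The classical points form an infinite closed subgroup of
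  \(\mathrm U(N)\).  So they contain a one-parameter group
  \(\exp(\mathrm irX)\) with \(X=X^*\neq0\).  The operator~\(X\) is not
  a scalar because \(g\otimes g\) fixes~\(R\) for all classical
  points~\(g\).  Let \(X_j\in\mathcal B_m\) be \(X\) acting on the
  \(j\)th factor.  Then \(X_1+\dots+X_m\) commutes with~\(T\).  This
  remains true if we add a scalar to~\(X\) and rescale it.  So we may
  arrange that \(\varphi(X)=0\) and \(\varphi(X^2)=1\).

  The commutator with~\(T\) is an equivariant map on~\(\mathcal B_m\).
  So it commutes with~\(\Pi_1\).  Since \(\Pi_1(X_1)=X_1\), it follows
  that \(T\) commutes with \(X_1+y\), where
  \[
    y\defeq y_2+\dots+y_m,\qquad y_j\defeq\Pi_1(X_j).
  \]
  The projection~\(\Pi_1\) also commutes with the maps
  \(a\mapsto a\otimes1\) and \(\Id\otimes\varphi\).  Hence \(y_j\) lies
  in \(\mathcal B_j\otimes1\) and is orthogonal to
  \(\mathcal B_{j-1}\otimes1\), just like~\(X_j\).  So the
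  vectors~\(y_j\) are pairwise orthogonal.

  Let \(\alpha\defeq27\varepsilon\) and \(k\defeq\min\{j-1,K\}\).  The
  operator~\(X_j\) acts trivially on the first \(k\) factors.  So it is
  the image of a unit vector under~\(\iota^k\).  Lemma~\ref{lem:decay}
  gives \(\norm{y_j}_\varphi\le\alpha^{\lceil k/2\rceil}\).  Let
  \(L\defeq\lceil K/2\rceil\).  Then \(m\le8K+11\le27L\) and
  \(L\alpha^{2L}\le\alpha^2\).  Therefore,
  \[
    \norm y_\varphi^2\le\sum_{k=1}^\infty\alpha^{2\lceil k/2\rceil}
    +m\alpha^{2L}\le3\alpha^2+27\alpha^2=30\alpha^2.
  \]
  Both left and right multiplication by~\(T\) are contractions
  on~\(\mathcal B_m\) because \(T\) commutes with~\(Q^{\otimes m}\).
  Now Lemma~\ref{lem:commutator} gives
  \[
    2D(T)^2\le\norm{[X_1,T]}_\varphi^2=\norm{[y,T]}_\varphi^2
    \le4\norm y_\varphi^2\le120\alpha^2.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:eighth}}]
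  Assume \(\G\neq O_F^+\).  Then \(n\ge5\) by Lemma~\ref{lem:n}.  So
  Proposition~\ref{pro:lower} gives a contraction~\(T\) with
  \(D(T)^2\ge1/21>0.047\).  In case~(3),
  Proposition~\ref{pro:upper_large} gives \(D(T)^2\le0.025\).  In
  case~(2), Proposition~\ref{pro:upper_small} gives
  \(D(T)^2\le60\cdot0.027^2<0.044\).  Both are contradictions.  In
  case~(1), we have \(Q\neq1\).  So there are infinitely many classical
  points~\(Q^{\mathrm ir}\), and we are in case~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:sixth}}]
  The hypothesis says that \(\delta\ge1000\nu^3\).  Hence
  \(\nu/\delta\le0.001\) by~\eqref{eq:nu}.  Assume \(\G\neq O_F^+\).
  Then \(n\ge4\).  Propositions \ref{pro:lower}
  and~\ref{pro:upper_large} give \(1/(125\nu^2)\le5\nu/\delta\).  So
  \(\delta\le625\nu^3\), a contradiction.
\end{proof}

\begin{example}
  \label{exa:fourth}
  Let \(0<q<1\), and let \(v\) be the fundamental representation of
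  \(\mathrm{SU}_q(N)\).  The symmetry of the Dynkin diagram induces an
  involutive Hopf \(^*\)-automorphism~\(\vartheta\) of
  \(\Pol(\mathrm{SU}_q(N))\) with \(\vartheta(v)\cong\overline v\).
  Form the crossed product by~\(\Z/2\), and let the generator~\(g\)
  of~\(\Z/2\) be group-like.  Then \(u\defeq vg\) is an irreducible
  representation with \(u\otimes u\cong v\otimes\overline v\).  So
  \(u\) is self-conjugate and generates a quantum subgroup
  \(\G\subseteq O_F^+\), where \(F^*F\) has the eigenvalues
  \(q^{N-1},q^{N-3},\dots,q^{1-N}\).  We have \(M_4(\G)=2\) and
  \(M_6(\G)=6\).  So \(\G\) is a proper subgroup with the same fourth
  moment as~\(O_F^+\).  If \(N>1000\) and \(q\) is close to~\(1\), then
  \(F\) is as in case~(1) of Theorem~\ref{the:eighth}.  If \(N=3\), then
  \(\delta-\lambda=1+q^2\); so for small~\(q\), the matrix~\(F\) is as
  in case~(3) and in Theorem~\ref{the:sixth}.
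\end{example}

\section{The braided case}
\label{sec:braided}

We are going to deduce Theorem~\ref{the:braided} by passing to the
bosonisation.  The circle over which the quantum group is braided will
provide the classical points.

First we reduce to the case \(d=0\).  By \cite[Section~2]{MR}, this is
achieved by passing to a double cover of~\(\T\) and multiplying~\(\pi\)
by a character.  These operations do not change the underlying
\(^*\)-algebras.  They multiply~\(\Omega\) by a diagonal unitary, so
that \(\delta\) and~\(\lambda\) stay the same.  And they do not change
the numbers~\(M_{2k}\) because characters of~\(\T\) are invertible
representations that commute with the fundamental representation up to
isomorphism.  So let \(d=0\).  Then \(F\defeq\Omega^\top\) satisfies
\(F\overline F=\pm1\).

We recall the results of \cite[Sections 3 and~4]{MR} for this case.
Write \(\pi_w=\operatorname{diag}(w^{d_1},\dots,w^{d_N})\) for
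\(w\in\T\).  The bosonisation~\(C\) of \(A_o(V,\pi,\omega)\) is a
crossed product by~\(\Z\), generated by the coefficients~\(u_{ij}\) and
a group-like unitary~\(z\).  The matrix \(x\defeq(z^{d_i}u_{ij})\) is a
unitary representation of~\(C\) that generates a copy of
\(\Pol(O_F^+)\).  The irreducible representations of~\(C\) are
\(z^a\otimes H_k\) for \(a\in\Z\) and \(k\ge0\).

The homomorphism \(A_o(V,\pi,\omega)\to B\) induces a surjective Hopf
\(^*\)-homomorphism from~\(C\) to the bosonisation~\(C'\) of~\(B\).
The image of~\(x\) generates a quantum subgroup \(\G\subseteq O_F^+\).
A braided quantum group and its bosonisation have the same
representation category by \cite[Theorem~3.4]{MR2}.  Hence
\(M_{2k}(\G)=M_{2k}\).

The dual action of \(w\in\T\) on the crossed product~\(C'\) fixes~\(B\)
and maps \(z\) to~\(wz\).  Its composite with the counit is a
\(^*\)-character~\(\chi_w\) on the Hopf \(^*\)-algebra of~\(C'\) with
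\(\chi_w(z)=w\) and \((\Id\otimes\chi_w)(x)=\pi_w\).  Since \(\pi\) is
not trivial, \(\G\) has infinitely many classical points.  So
Theorem~\ref{the:eighth} or Theorem~\ref{the:sixth} applies and gives
\(\G=O_F^+\).

As a result, the representations \(z^a\otimes H_k\) remain irreducible
over~\(C'\).  They also remain pairwise inequivalent: the dimension
determines~\(k\), and then the weights of the representation of~\(\T\)
defined by the characters~\(\chi_w\) determine~\(a\).  So their matrix
coefficients remain linearly independent in~\(C'\).  The span of these
coefficients in~\(C\) contains the \(^*\)-algebra generated by the
elements~\(u_{ij}\).  This finishes the proof of
Theorem~\ref{the:braided}.

\end{document}
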